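\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Rotation-invariant Pick kernels \\ need not be complete Pick kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $t\geq 1$ we construct a rational, rotation-invariant kernel on the unit disc for which Pick's interpolation theorem holds for all matrix data with $t$ columns, but fails for rows of length $t+1$. In particular, the Hardy space has an equivalent rotation-invariant norm with the Pick property and without the complete Pick property. The same is true of the Drury--Arveson space in every finite dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a positive semidefinite kernel on a set $X$, let $\mathcal{H}_k$ be its reproducing kernel Hilbert space, and write $k_w:=k(\cdot,w)$. We assume throughout that $k$ has no zeros and that the functions $k_w$ are linearly independent. Let $M_{s\times t}$ denote the complex matrices with $s$ rows and $t$ columns. For a finite set $F\subseteq X$, a function $\Phi:F\to M_{s\times t}$ and a scalar function $K$ on $F\times F$, put
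\begin{equation*}
P(\Phi;K):=\Big(\big(I_s-\Phi(z)\Phi(w)^*\big)K(z,w)\Big)_{z,w\in F}.
\end{equation*}
A function $\Phi:X\to M_{s\times t}$ is a \textit{contractive multiplier} if $f\mapsto\Phi f$ is a contraction from $\mathcal{H}_k\otimes\mathbb{C}^t$ to $\mathcal{H}_k\otimes\mathbb{C}^s$. This happens exactly when $P(\Phi|_F;k)\geq0$ for all finite $F$.

The kernel $k$ has the \textit{$M_{s\times t}$ Pick property} if, for every finite $F$, every $\Phi:F\to M_{s\times t}$ with $P(\Phi;k)\geq0$ extends to a contractive multiplier \cite{AM2}. Adding zero rows or columns shows that the property becomes stronger as $s$ or $t$ grows. One calls $k$ a \textit{Pick kernel} if it holds for $s=t=1$, and a \textit{complete Pick kernel} if it holds for all $s$ and $t$. Pick's theorem says that the Szeg\H{o} kernel $(1-z\overline{w})^{-1}$ is a Pick kernel.

The complete Pick property is well understood. For $\lambda\in X$, let
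\begin{equation*}
k^\lambda(z,w):=k(z,w)-\frac{k(z,\lambda)k(\lambda,w)}{k(\lambda,\lambda)}.
\end{equation*}
By theorems of McCullough and Quiggin (\cite{McC1}, \cite{McC2}, \cite{Qui1}; see also \cite{AM1}), $k$ is a complete Pick kernel if and only if $k^\lambda/k$ is positive semidefinite for every $\lambda$. It is enough to test rows, provided that rows of all lengths are allowed (see \cite{Kne}).

Many of the standard examples are \textit{unitarily invariant} kernels on the unit ball $\mathbb{B}_d$ of $\mathbb{C}^d$, that is, kernels of the form
\begin{equation}\label{ui}
k(z,w)=\sum_{n=0}^\infty a_n\langle z,w\rangle^n=\frac{1}{1-\sum_{n=1}^\infty b_n\langle z,w\rangle^n}\qquad(a_0=1,\ a_n>0).
\end{equation}
For $d=1$ these are the kernels of unilateral weighted shifts, since multiplication by $z$ is the shift with weights $\sqrt{a_n/a_{n+1}}$. The choice $a_n\equiv1$ gives the Drury--Arveson space $H^2_d$, which is the Hardy space when $d=1$ (see \cite{Har}). For the kernels (\ref{ui}), the McCullough--Quiggin criterion says that $b_n\geq0$ for all $n$.

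Much less is known about the scalar property and the intermediate ones. Quiggin \cite{Qui2} found a Pick kernel on a finite set which is not complete, and further non-complete Pick kernels were constructed by Serra \cite{Ser}. To our knowledge, the following two questions have remained open.
\begin{itemize}
\item[(A)] Is every Pick kernel of the form (\ref{ui}) complete, at least when $d=1$?
\item[(B)] Is there a fixed $t$ such that the $M_{s\times t}$ Pick property for all $s$ implies the complete Pick property?
\end{itemize}

We show that both answers are negative. For all $d,t\geq1$ there is a rational kernel (\ref{ui}) which has the $M_{s\times t}$ Pick property for every $s$, but not the $M_{1\times(t+1)}$ Pick property. For instance,
\begin{equation}\label{example}
k(z,w)=\frac{199}{199-50x-50x^2+x^3-50x^4-50x^5}\qquad(x:=z\overline{w})
\end{equation}
is a Pick kernel on the unit disc which is not complete. We also determine which of the inequalities $b_n\geq0$ are forced by the $M_{s\times t}$ Pick property, and the smallest size of a set on which $t$ and $t+1$ columns can be told apart.

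The method is adapted from work of Curto and Lee \cite{CuLe} on a different pair of positivity conditions. To obtain a quartically hyponormal shift which is not $3$-hyponormal, they perturb one weight of a subnormal shift. They write the weaker condition as the positivity of a sum of blocks, only one of which can be indefinite, and they cover that block with the surplus in its neighbors. Here we perturb one coefficient $b_N$. The interpolation problem leads to a quadratic form $\Delta=\sum b_n\Delta_n$ with all $\Delta_n\geq0$, so that only the $N$-th term can be negative. The new ingredient is the link between neighboring terms. The data $\Phi$ satisfy an inequality on a subspace of codimension at most $t$ (Lemma \ref{form}(ii)), and when $t\leq N-2$ this inequality bounds $\Delta_N$ by its neighbors, uniformly in the nodes and in the data.

We shall use Parrott's theorem \cite{Par}: for fixed Hilbert space operators $A,B,C$ of compatible sizes,
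\begin{equation*}
\min_Y\left\|\begin{pmatrix}A&B\\ C&Y\end{pmatrix}\right\|
=\max\left\{\left\|\begin{pmatrix}A\\ C\end{pmatrix}\right\|,\ \left\|\begin{pmatrix}A&B\end{pmatrix}\right\|\right\}.
\end{equation*}

\section{Main Results}

The first two statements are known in substance, and we include proofs in order to keep track of the sizes of the matrices. Lemma \ref{step} is the one-point extension argument which goes back to Agler (see \cite{AM1}, \cite{AM2}). The proof of Proposition \ref{nec} follows Knese \cite{Kne}.

\begin{lemma}\label{step}
Suppose that $X$ is finite, or that $k$ is of the form (\ref{ui}). For $s,t\geq 1$, the following are equivalent.\newline
(i) $k$ has the $M_{s\times t}$ Pick property;\newline
(ii) for every finite $F$, every $\lambda\notin F$ and every $\Phi:F\to M_{s\times t}$,
\begin{equation*}
P(\Phi;k)\geq0\quad\Longrightarrow\quad P(\Phi;k^\lambda)\geq0.
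\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathcal{K}_F:=\operatorname{span}\{k_w:w\in F\}$, and define $R_\Phi:\mathcal{K}_F\otimes\mathbb{C}^s\to\mathcal{K}_F\otimes\mathbb{C}^t$ by $R_\Phi(k_w\otimes\xi):=k_w\otimes\Phi(w)^*\xi$. Then $\|R_\Phi\|\leq1$ if and only if $P(\Phi;k)\geq0$. Assume that this holds.

Extend $\Phi$ to $F':=F\cup\{\lambda\}$ by a value $W$, and call the resulting operator $R_W$. Let $Q$ be the orthogonal projection onto $\mathcal{K}_{F'}\ominus\mathbb{C}k_\lambda$. Changing $W$ adds to $R_W$ an arbitrary operator which vanishes on $\mathcal{K}_F\otimes\mathbb{C}^s$ and has range in $k_\lambda\otimes\mathbb{C}^t$. By Parrott's theorem, some $R_W$ is a contraction if and only if $(Q\otimes I)R_W$, which does not depend on $W$, is a contraction. This operator annihilates $k_\lambda\otimes\mathbb{C}^s$ and sends $Qk_w\otimes\xi$ to $Qk_w\otimes\Phi(w)^*\xi$ for $w\in F$. Since $\langle Qk_w,Qk_z\rangle=k^\lambda(z,w)$, it is a contraction exactly when $P(\Phi;k^\lambda)\geq0$.

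Thus (ii) says that data with a positive Pick matrix can always be extended to one more point. This proves that (i) implies (ii), and also the converse when $X$ is finite.

If $X=\mathbb{B}_d$ and (ii) holds, extend $\Phi$ point by point to a countable dense set $E\supseteq F$. The functions $k_w$ $(w\in E)$ span a dense subspace of $\mathcal{H}_k$, so we obtain a contraction $R:\mathcal{H}_k\otimes\mathbb{C}^s\to\mathcal{H}_k\otimes\mathbb{C}^t$ with $(R^*f)(w)=\Phi(w)f(w)$ for $w\in E$. Taking $f$ constant shows that $\Phi$ extends holomorphically to $\mathbb{B}_d$. By continuity, $R^*$ is multiplication by this extension.
\end{proof}

\begin{proposition}\label{nec}
Let $k$ be as in Lemma \ref{step}, and assume that $k$ has the $M_{1\times t}$ Pick property. Then, for every $\lambda$, the function $k^\lambda/k$ is positive semidefinite on each set of at most $t+1$ points. If $k$ is of the form (\ref{ui}), then $b_1,\dots,b_{t+1}\geq0$.
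\end{proposition}

\begin{proof}
We use induction on the size $n$ of the set $F$, for all $\lambda$ at once. Since $k^\lambda(\lambda,\cdot)=0$, we may suppose that $\lambda\notin F$. The case $n=1$ is the Cauchy--Schwarz inequality.

Let $2\leq n\leq t+1$ and fix $\mu\in F$. The matrix of $k^\mu/k$ on $F$ has a zero row and a zero column at $\mu$. By the induction hypothesis it is positive, of rank at most $n-1\leq t$. Hence it equals $(\Phi(z)\Phi(w)^*)_{z,w\in F}$ for some $\Phi:F\to M_{1\times t}$, and
\begin{equation*}
1-\Phi(z)\Phi(w)^*=\frac{k(z,\mu)\overline{k(w,\mu)}}{k(\mu,\mu)\,k(z,w)}\qquad(z,w\in F).
\end{equation*}
Therefore $P(\Phi;k)\geq0$, and Lemma \ref{step} gives $P(\Phi;k^\lambda)\geq0$. The last matrix is congruent to the matrix of $k^\lambda/k$ on $F$, which completes the induction.

For the kernel (\ref{ui}) we have $k^0/k=\sum_{m\geq 1} b_m\langle z,w\rangle^m$. For $n\leq t+1$ and $0<r<1$, let
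\begin{equation}\label{roots}
F_{n,r}:=\{(re^{2\pi ij/n},0,\dots,0):1\leq j\leq n\}.
\end{equation}
The entries of the matrix of $k^0/k$ on $F_{n,r}$ add up to $n^2\sum_{j\geq1}b_{jn}r^{2jn}$, so this sum is nonnegative. Dividing by $r^{2n}$ and letting $r\to0$, we get $b_n\geq0$.
\end{proof}

We next express condition (ii) of Lemma \ref{step} through a quadratic form. Let $k$ be of the form (\ref{ui}), let $F\subset\mathbb{B}_d$ be finite, let $\lambda\in\mathbb{B}_d\setminus F$, and let $\Phi:F\to M_{s\times t}$ satisfy $P(\Phi;k)\geq0$. Given vectors $\xi_w\in\mathbb{C}^s$ $(w\in F)$, the scalar matrix
\begin{equation*}
G(z,w):=k(z,w)\big\langle(I_s-\Phi(z)\Phi(w)^*)\xi_w,\xi_z\big\rangle\qquad(z,w\in F)
\end{equation*}
is positive semidefinite. It defines two seminorms on the polynomials, by
\begin{equation*}
\|q\|_G^2:=\sum_{z,w\in F}q(z)\overline{q(w)}\,G(z,w),\qquad [q]:=\|q-q(\lambda)\|_G.
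\end{equation*}
For a multi-index $\alpha$ let $e_\alpha(z):=\sqrt{|\alpha|!/\alpha!}\;z^\alpha$, so that $\langle z,w\rangle^n=\sum_{|\alpha|=n}e_\alpha(z)\overline{e_\alpha(w)}$. Put
\begin{equation*}
D_n(z,w):=\langle z,w\rangle^n-\langle z,\lambda\rangle^n-\langle\lambda,w\rangle^n+\langle\lambda,\lambda\rangle^n
\end{equation*}
and
\begin{equation}\label{blocks}
\Delta_n:=\sum_{z,w\in F}G(z,w)D_n(z,w)=\sum_{|\alpha|=n}[e_\alpha]^2,\qquad \Delta:=\sum_{n=1}^\infty b_n\Delta_n.
\end{equation}
The series for $\Delta$ converges absolutely, because $\sum b_nx^n$ converges for $|x|<1$.

\begin{lemma}\label{form}
With this notation, the following hold.\newline
(i) If $\Delta\geq0$ for every choice of the vectors $\xi_w$, then $P(\Phi;k^\lambda)\geq0$.\newline
(ii) For each choice of the $\xi_w$, the polynomials $h$ in a subspace of codimension at most $t$ satisfy
\begin{equation}\label{link}
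\sum_{n=1}^\infty b_n\sum_{|\alpha|=n}\|e_\alpha h\|_G^2\leq\|h\|_G^2.
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $D:=\sum b_nD_n$. Since $\Delta$ is the quadratic form of $P(\Phi;kD)$, the hypothesis means that $P(\Phi;kD)\geq0$. Write $\ell:=1/k$ and $g(z):=\ell(z,\lambda)-\ell(\lambda,\lambda)$. We have
\begin{equation*}
D(z,w)=\ell(z,\lambda)+\ell(\lambda,w)-\ell(z,w)-\ell(\lambda,\lambda),
\end{equation*}
and consequently
\begin{equation*}
\ell(z,\lambda)\ell(\lambda,w)-\ell(z,w)\ell(\lambda,\lambda)=g(z)\overline{g(w)}+\ell(\lambda,\lambda)D(z,w).
\end{equation*}
Multiplying by $k(z,\lambda)k(\lambda,w)k(z,w)$ gives
\begin{equation*}
k^\lambda(z,w)=k(z,\lambda)\overline{k(w,\lambda)}\left(g(z)\overline{g(w)}\,k(z,w)+\frac{k(z,w)D(z,w)}{k(\lambda,\lambda)}\right).
\end{equation*}
The positivity of $P(\Phi;k^\lambda)$ now follows from that of $P(\Phi;k)$ and $P(\Phi;kD)$.

(ii) Computing $\sum_{z,w}h(z)\overline{h(w)}G(z,w)/k(z,w)$ in two ways, we find
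\begin{equation*}
\|h\|_G^2-\sum_{n=1}^\infty b_n\sum_{|\alpha|=n}\|e_\alpha h\|_G^2
=\Big\|\sum_{w\in F}\overline{h(w)}\xi_w\Big\|^2-\Big\|\sum_{w\in F}\overline{h(w)}\Phi(w)^*\xi_w\Big\|^2.
\end{equation*}
The last vector lies in $\mathbb{C}^t$, so it vanishes for all $h$ in a subspace of codimension at most $t$.
\end{proof}

\begin{remark}\label{complete}
By (\ref{blocks}), each $\Delta_n$ is nonnegative. So Lemmas \ref{step} and \ref{form}(i) recover the fact that $k$ is a complete Pick kernel when all $b_n\geq0$.
\end{remark}

The main theorem allows one coefficient to be negative.

\begin{theorem}\label{main}
Let $d\geq1$, $N\geq3$, $0<\beta\leq\frac1{2N-2}$ and $\nu:=\binom{N+d-1}{N}$. Let $b_1,b_2,\dots$ be real numbers with $\sum b_n\leq1$ such that
\begin{equation*}
b_n\geq\beta\quad(n\leq2N-1,\ n\neq N),\qquad b_n\geq0\quad(n\geq2N),\qquad b_N\geq-\frac{\beta^2}{12\nu}.
\end{equation*}
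Then (\ref{ui}) defines a unitarily invariant kernel $k$ on $\mathbb{B}_d$, and the following hold.\newline
(i) $k$ has the $M_{1\times(N-1)}$ Pick property if and only if $b_N\geq0$, and in that case it is a complete Pick kernel.\newline
(ii) $k$ has the $M_{s\times t}$ Pick property for all $s\geq1$ and all $t\leq N-2$.
\end{theorem}

\begin{proof}
Let $\delta:=\max\{-b_N,0\}$ and $b(x):=\sum b_nx^n$. The function $b$ is continuous on the closed unit disc. For $|x|=1$ we have $|1-x^N|^2\leq2|1-x|^2+2|1-x^{N-1}|^2$, and $2\delta<\beta$. Hence
\begin{equation}\label{circle}
\operatorname{Re}(1-b(x))\geq\frac12\sum_{n=1}^\infty b_n|1-x^n|^2\geq\frac{\beta-2\delta}{2}\,|1-x|^2\qquad(|x|=1).
\end{equation}
As $b(0)=0$, the minimum principle shows that $1-b$ has no zeros in the open disc. So $1/(1-b(x))=\sum a_nx^n$ there, with $a_0=1$ and $a_n=\sum_{j=1}^nb_ja_{n-j}$.

We claim that $a_n\geq\beta a_{n-1}>0$ for all $n\geq1$. Assume this for smaller indices. The only term of the recursion which can be negative is $b_Na_{n-N}$, present when $n\geq N$, and
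\begin{equation*}
b_{N-1}a_{n-N+1}+b_Na_{n-N}\geq(\beta^2-\delta)a_{n-N}\geq0.
\end{equation*}
Since $N-1\neq1$, it follows that $a_n\geq b_1a_{n-1}$, which proves the claim. Thus $k$ is a kernel without zeros. The space $\mathcal{H}_k$ contains the polynomials, so the $k_w$ are linearly independent.

(i) This follows from Proposition \ref{nec} and Remark \ref{complete}.

(ii) By Remark \ref{complete} we may assume that $b_N=-\delta<0$. By Lemmas \ref{step} and \ref{form}(i), it suffices to show that $\Delta\geq0$ for all $F$, $\lambda$, $\Phi$ and $\xi_w$ as above. Suppose instead that $\Delta<0$. Then $\Delta_N>0$, and after scaling the $\xi_w$ we may assume that $\Delta_N=\nu$. Put
\begin{equation*}
L:=N-1,\qquad A:=\Big(\sum_{n\leq2N-1,\ n\neq N}\Delta_n\Big)^{1/2}.
\end{equation*}
From $\beta A^2-\delta\nu\leq\Delta<0$ we obtain
\begin{equation}\label{small}
A<\sqrt{\beta/12}.
\end{equation}
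We shall see that the neighbors of $\Delta_N$ cannot all be this small.

First we choose coordinates; for $d=1$ this step is not needed. Let $\sigma$ be normalized surface measure on the unit sphere. The $e_\alpha$ with $|\alpha|=N$ are orthogonal in $L^2(\sigma)$, with $\int|e_\alpha|^2d\sigma=1/\nu$ \cite[\S1.4]{Rud}. Since $\langle z,u\rangle^N=\sum_{|\alpha|=N}e_\alpha(z)\overline{e_\alpha(u)}$, we get
\begin{equation*}
\int\big[\langle\cdot,u\rangle^N\big]^2\,d\sigma(u)=\frac{\Delta_N}{\nu}=1.
\end{equation*}
Hence $[\langle\cdot,u\rangle^N]\geq1$ for some unit vector $u$. By (\ref{blocks}), a unitary change of variables does not affect the numbers $\Delta_n$. We may therefore assume that
\begin{equation}\label{direction}
[z_1^N]\geq1.
\end{equation}
The monomial $z_1^m$ is one of the $e_\alpha$. Moreover, if $|\alpha|=N$ and $\alpha':=\alpha+(n,0,\dots,0)$, then $z_1^ne_\alpha=c\,e_{\alpha'}$, where $c^2=\prod_{i=1}^n\frac{\alpha_1+i}{N+i}\leq1$. It follows that
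\begin{equation}\label{monomials}
[z_1^m]^2\leq\Delta_m\quad(m\geq1),\qquad\sum_{|\alpha|=N}[z_1^ne_\alpha]^2\leq\Delta_{N+n}\quad(n\geq0).
\end{equation}

Next we choose a test polynomial. The polynomials $z_1^n-\lambda_1^n$ $(1\leq n\leq L)$ span a space of dimension $L>t$. By Lemma \ref{form}(ii), this space contains a nonzero $h$ which satisfies (\ref{link}). Write $h=\sum_{n=0}^Lh_nz_1^n$. Since $h_0=-\sum_{n=1}^Lh_n\lambda_1^n$ and $|\lambda_1|<1$, we can normalize $h$ so that
\begin{equation*}
\sum_{n=1}^L|h_n|^2=1,\qquad|h_0|\leq\sqrt L,\qquad\sum_{n=0}^L|h_n|\leq2\sqrt L.
\end{equation*}
Because $h(\lambda)=0$, we have $\|qh\|_G=[qh]$ for every polynomial $q$. In (\ref{link}), move the term $n=N$ to the right-hand side. Of the remaining terms, which are nonnegative, keep only those with $e_\alpha=z_1^j$, $1\leq j\leq L$. Taking square roots yields
\begin{equation}\label{three}
\sqrt\beta\,\Big(\sum_{j=1}^L[z_1^jh]^2\Big)^{1/2}\leq[h]+\sqrt\delta\,\Big(\sum_{|\alpha|=N}[e_\alpha h]^2\Big)^{1/2}.
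\end{equation}

We estimate the three quantities in (\ref{three}). The seminorm $[\,\cdot\,]$ vanishes on constants. So (\ref{monomials}) and the Cauchy--Schwarz inequality give
\begin{equation}\label{first}
[h]\leq\sum_{n=1}^L|h_n|\sqrt{\Delta_n}\leq A.
\end{equation}
In the same way, using Minkowski's inequality first,
\begin{equation}\label{second}
\Big(\sum_{|\alpha|=N}[e_\alpha h]^2\Big)^{1/2}\leq\sum_{n=0}^L|h_n|\sqrt{\Delta_{N+n}}\leq\sqrt{L\nu}+A.
\end{equation}
For the left-hand side, set $\tau_m:=\sqrt{\Delta_m}$ for $m\neq N$ and $\tau_N:=0$. For $1\leq j\leq L$, the coefficient of $z_1^N$ in $z_1^jh$ is $h_{N-j}$. By (\ref{direction}) and (\ref{monomials}),
\begin{equation*}
|h_{N-j}|\leq|h_{N-j}|\,[z_1^N]\leq[z_1^jh]+\sum_{n=0}^L|h_n|\tau_{n+j}.
\end{equation*}
Now take $\ell^2$ norms over $1\leq j\leq L$. The index $N-j$ runs through $1,\dots,L$, and $\sum_{j=1}^L\tau_{n+j}^2\leq A^2$ for $0\leq n\leq L$. Therefore
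\begin{equation}\label{third}
1\leq\Big(\sum_{j=1}^L[z_1^jh]^2\Big)^{1/2}+2\sqrt L\,A.
\end{equation}

Combining (\ref{three})--(\ref{third}), we arrive at
\begin{equation*}
1\leq2\sqrt L\,A+\frac{A}{\sqrt\beta}+\sqrt{\frac{L\delta\nu}{\beta}}+A\sqrt{\frac\delta\beta}.
\end{equation*}
Finally, insert (\ref{small}) and the bounds $\delta\leq\delta\nu\leq\beta^2/12$, $L\beta\leq\frac12$ and $\beta\leq\frac14$. The result is
\begin{equation*}
1\leq\frac1{\sqrt{12}}\Big(1+3\sqrt{L\beta}+\frac{\beta}{\sqrt{12}}\Big)
\leq\frac1{\sqrt{12}}\Big(1+\frac3{\sqrt2}+\frac1{4\sqrt{12}}\Big)<\frac{3.2}{\sqrt{12}}<1,
\end{equation*}
a contradiction. Hence $\Delta\geq0$.
\end{proof}

\begin{corollary}\label{cor}
Let $d,t\geq1$.\newline
(i) There is a rational, unitarily invariant kernel $k$ on $\mathbb{B}_d$ which has the $M_{s\times t}$ Pick property for every $s$, but not the $M_{1\times(t+1)}$ Pick property. The space $\mathcal{H}_k$ is $H_d^2$ with an equivalent norm. For $d=t=1$ one may take the kernel (\ref{example}).\newline
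(ii) Fix $s,n\geq1$. The $M_{s\times t}$ Pick property implies $b_n\geq0$ for all kernels (\ref{ui}) if and only if $n\leq t+1$.\newline
(iii) On a set of at most $t+2$ points, the $M_{1\times t}$ Pick property implies the complete Pick property. On a set of $t+3$ points there is a kernel which has the $M_{s\times t}$ Pick property for every $s$, but not the $M_{1\times(t+1)}$ Pick property.
\end{corollary}

\begin{proof}
(i) Let $N:=t+2$, $\beta:=1/(2N-2)$ and $\delta:=\beta^2/(12\nu)$. Apply Theorem \ref{main} to the polynomial
\begin{equation*}
b(x):=(1+\delta)\beta\sum_{1\leq n\leq2N-1,\ n\neq N}x^n\;-\;\delta x^N.
\end{equation*}
Here $b(1)=1$ and $b'(1)>0$. By (\ref{circle}), the only pole of $1/(1-b)$ in the closed disc is the simple pole at $1$. Hence $a_n\to1/b'(1)$, and the positive numbers $a_n$ are bounded above and away from zero. If $f=\sum f_n$ is the homogeneous expansion of $f$, then $\|f\|_{\mathcal{H}_k}^2=\sum\|f_n\|_{H_d^2}^2/a_n$, so the two norms are equivalent.

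For (\ref{example}) take $d=1$, $N=3$ and $\beta=\frac14$. We have $b_1=b_2=b_4=b_5=\frac{50}{199}>\frac14$, $b_3=-\frac1{199}>-\frac1{192}$ and $b(1)=1$, so the same argument applies.

(ii) For $n\leq t+1$ use Proposition \ref{nec}. For $n\geq t+2$ use the polynomial $b$ above with $N:=n$.

(iii) Suppose that $X$ has at most $t+2$ points and that $k$ has the $M_{1\times t}$ Pick property. By Proposition \ref{nec}, each $k^\lambda/k$ is positive semidefinite on $X\setminus\{\lambda\}$. The Schur product theorem then gives condition (ii) of Lemma \ref{step} for matrices of all sizes.

For the second assertion, restrict the kernel of part (i) to $\{0\}\cup F_{t+2,r}$, with the notation of (\ref{roots}). Condition (ii) of Lemma \ref{step} passes to subsets, so the restriction has the $M_{s\times t}$ Pick property for every $s$. Since $b_{t+2}<0$, the function $k^0/k$ is not positive semidefinite on $F_{t+2,r}$ when $r$ is small. By Proposition \ref{nec}, the restriction does not have the $M_{1\times(t+1)}$ Pick property.
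\end{proof}

\begin{remark}
For fixed $N$ and $d$, the lower bound on $b_N$ in Theorem \ref{main} has the correct order in $\beta$. Indeed, if $b_1=\dots=b_{N-1}=\beta$, then $a_N=b_N+\beta\big((1+\beta)^{N-1}-1\big)$, so the condition $a_N>0$ already requires $b_N>-2(N-1)\beta^2$. We have not determined the best constant. Our examples separate the properties according to the number of columns, and they do not decide whether the number of rows matters when $t$ is fixed.
\end{remark}

\end{document}
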